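# Optimal spike-timing precision of noisy neuron ensembles: strong-coupling mean-field theory and the 1/N limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how precisely $N$ FitzHugh-Nagumo (FN) neurons with independent white noises can time their response to a single input pulse. Hasegawa's dynamical mean-field (DMF) theory, which assumes weak noise and Gaussian variables, gives an error proportional to $N^{-1/2}$. For global inhibition of strength $J$, we derive two DMF equations without either assumption and prove that the error falls to order $(NJ)^{-1/2}$. We then find the smallest error over all networks with coupling strength at most $J=N^\nu$. It is asymptotic to $(\beta/A)\sqrt{2\alpha/(NJ)}$ for $0<\nu<1$ and to $4\sqrt{\zeta(3)}\,\beta^2/(A^2N)$ for $\nu>1$. Here $\beta$ is the noise intensity, $A$ the input magnitude and $\alpha$ the width of the synaptic sigmoid. Both laws hold for every $\beta>0$ and are attained by explicit networks.

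## I. INTRODUCTION

A temporal code requires firing times that follow the stimulus despite noise, and pooling over an ensemble is the standard way to obtain them [1]. Hasegawa [2] made this quantitative for FN neurons by reducing their $2N$ stochastic equations to eight deterministic ones. He found that the firing-time fluctuation of the ensemble is that of one neuron divided by $\sqrt N$, almost independently of the coupling in the range examined [Eqs. (70) and (E2) of Ref. 2].

The mean-field limit of FN networks has since been proved [3], and expansions to all orders in $1/N$ are known for diffusions with bounded interactions [4]. These results keep the coupling fixed as $N$ grows. Noise reduction in synchronized oscillators has also been analyzed [5].

Strong feedback is known to change the picture. Balanced networks track their input rapidly [6], and tightly balanced spiking networks can encode an amplitude with error $1/N$ [7]. The closest earlier work is that of Kadmon, Timcheck and Ganguli [8]. By a formal mean-field calculation for noisy rate units with feedback $J$, they obtained a stationary readout variance of order $1/(NJ)$. That result concerns the amplitude of a slow signal in a prescribed architecture. It gives neither a firing-time law nor a bound on other architectures.

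In statistics, an ideal observer is known to locate a jump in white noise with an error proportional to the noise *variance* [9,10]. Integrate-and-fire neurons have been compared with optimal change detectors [11]. It does not follow that the ideal limit can be reached by a network in which every unit is noisy, including the units that do the computation.

In this paper we determine the smallest timing error $\delta^*(N,J)$ of any network of $N$ FN neurons with coupling strength at most $J=N^\nu$:

$$
\delta^*(N,J)\sim
\begin{cases}
\dfrac{\beta}{A}\sqrt{\dfrac{2\alpha}{NJ}}, & 0<\nu<1,\\[3mm]
4\sqrt{\zeta(3)}\,\dfrac{\beta^2}{A^2N}, & \nu>1 .
\end{cases}
\tag{1}
$$

Here $\sim$ means that the ratio tends to one as $N\to\infty$, and $\zeta$ is the Riemann zeta function. To our knowledge, neither the coupling-dependent lower bound nor the attainment of either constant by a noisy network was known.

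Section II treats the globally coupled ensemble. Section III gives lower bounds for arbitrary networks and constructs an optimal chain of sub-clusters. Section IV discusses the results, and the appendices contain the derivations.

## II. NEURON ENSEMBLES

### A. Model and timing error

We take the model of Ref. [2], allowing arbitrary weights $w_{ij}$ and constant bias currents $h_i$:

$$
dx_i=\Big[F(x_i)-cy_i+\sum_j w_{ij}G(x_j)+h_i+s_iI(t)\Big]dt+\beta\,dB_i, \tag{2}
$$

$$
dy_i=(bx_i-d\,y_i+e_0)\,dt . \tag{3}
$$

Here $F(x)=kx(x-a)(1-x)$, $G(x)=1/(1+e^{-(x-\theta)/\alpha})$, and the $B_i$ are independent Brownian motions. Stimulated neurons have $s_i=1$ and the others $s_i=0$. The parameters $k,b,c,d,\alpha,\beta,A$ are fixed positive numbers.

The input $I$ is a square pulse of magnitude $A$, width $T_w$ and onset $\tau\in[t_1,t_2]$. The initial state is independent of $\tau$ and of the noises. We observe the response on $[t_0,t_3]$, where $0<t_0<t_1<t_2<t_3<t_1+T_w$. Thus the response must precede the end of the pulse, as it does in the single-ensemble example of Ref. [2], and $I(t)=A\,\Theta(t-\tau)$ for $t\le t_3$.

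A *readout* is a continuous function $R(x_1,\dots,x_N)$ that is nondecreasing in the potentials of the stimulated neurons. Its firing time is

$$
T=\min\big\{t_3,\ \inf\{t\ge t_0: R(x(t))\ge0\}\big\}. \tag{4}
$$

The local and global firing times of Ref. [2] correspond to $R=x_i-\theta$ and $R=N^{-1}\sum_i x_i-\theta$. The timing error $\delta$ is defined by

$$
\delta^2=\inf_{\ell}\ \sup_{\tau\in[t_1,t_2]}\big\langle (T-\tau-\ell)^2\big\rangle_\tau . \tag{5}
$$

A constant latency $\ell$ costs nothing, but a clock that ignores the input has a large error. For every $\tau$, the standard deviation of $T$ is at most $\delta$.

A network has *strength at most $J$* if, for all $i$,

$$
\sum_j|w_{ij}|\le J,\qquad |h_i|\le J,\qquad \langle x_i(0)^4+y_i(0)^2\rangle\le J. \tag{6}
$$

We write $\delta^*(N,J)$ for the infimum of $\delta$ over such networks and all readouts.

### B. DMF equations for strong coupling

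Let all neurons be stimulated, and set

$$
w_{ij}=-\frac JN\quad(i\ne j),\qquad w_{ii}=-L,\qquad h_i=J\Big(1-\frac1N\Big)u_0+\frac L2 , \tag{7}
$$

with $L\ge0$ fixed. For $L=0$ this is the ensemble of Ref. [2] with $w=-J$ and a balancing bias. Positive $L$ is needed only for the optimal constant.

Let $\pi$ be a stationary law of one isolated neuron with $F$ replaced by $F_L=F-L(G-\frac12)$. It exists (Appendix A) and need not be close to Gaussian. We draw the initial states independently from $\pi$ and put

$$
u_0=\pi(G),\qquad g=\pi(G'),\qquad q=\pi(G'^2),\qquad \gamma=gJ . \tag{8}
$$

As the global variable we use the net inhibitory current

$$
v=J\Big[\frac1N\sum_iG(x_i)-u_0\Big]. \tag{9}
$$

Neuron $i$ is then an $F_L$-neuron driven by $I-v+(J/N)[G(x_i)-u_0]$. Itô's formula gives

$$
dv=J\Big[\frac1N\sum_iH(x_i,y_i)+g_N(I-v)+O(J/N)\Big]dt+J\,dM, \tag{10}
$$

where

$$
H=G'\,(F_L-cy)+\frac{\beta^2}2G'',\qquad g_N=\frac1N\sum_iG'(x_i),\qquad dM=\frac\beta N\sum_iG'(x_i)\,dB_i .
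$$

Stationarity gives $\pi(H)=0$. Replacing ensemble averages by averages over $\pi$ leads to two equations for the mean and variance of $v$:

$$
\frac{d\mu}{dt}=\gamma(I-\mu),\qquad
\frac{d\rho}{dt}=-2\gamma\rho+\frac{J^2\beta^2q}{N},\qquad \mu(0)=\rho(0)=0 . \tag{11}
$$

Theorem 1 below justifies this replacement.

For a narrow distribution, $q\simeq g^2$ and $\rho\simeq(gJ)^2\rho_{1,1}$. The second equation then becomes the strong-coupling form of Eq. (25) of Ref. [2]. Its stationary solution also corresponds to the large-feedback variance of Ref. [8], with the squared mean gain $g^2$ replaced by the mean squared gain $q$.

### C. Firing-time distribution

Fix $0<r<1$ and take the readout $R=v-rA$. Put $\ell_0=-\ln(1-r)$ and $t_*=\tau+(\ell_0+1)/\gamma$.

**Theorem 1.** *Let $N^{\epsilon_0}\le J\le N^{1-\epsilon_0}$ for some fixed $\epsilon_0>0$. The following hold as $N\to\infty$, uniformly in $\tau$.*

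*(a) For $t_0\le t\le t_*$ there is a deterministic $\bar v(t)=\mu(t)+O(1/J)$ such that $[v(t)-\bar v(t)]/\sqrt{\rho(t)}$ is asymptotically standard normal.*

*(b) There is a latency $\ell=\ell_0/\gamma+O(J^{-2})$, independent of $\tau$, such that $(T-\tau-\ell)/\delta$ is asymptotically standard normal, and*

$$
\delta\sim\frac{\beta}{A(1-r)}\sqrt{\frac{q}{2g^3NJ}} . \tag{12}
$$

*(c) Statement (b) also holds for the time at which one additional FN neuron crosses $\theta$, when that neuron is driven by the ensemble through suitable feed-forward weights of size polynomial in $N$.*

The proof is in Appendix B. Inhibition makes $v$ cross its threshold with a slope of order $J$, while its fluctuation is only of order $\sqrt{J/N}$. In particular, a globally coupled ensemble followed by one neuron, with no self-couplings, fires with error $O(N^{-1+\epsilon})$ for any prescribed $\epsilon>0$.

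## III. GENERAL NETWORKS AND MULTIPLE SUB-CLUSTERS

### A. Limits on the precision

**Theorem 2.** *(a) There is a constant $C$ such that, for all $N,J\ge1$,*

$$
\frac1{\delta^*(N,J)}\le\frac{2}{t_2-t_1}+\frac A\beta\sqrt{\frac{NJ}{2\alpha}}\;\big(1+CJ^{-1/3}\big). \tag{13}
$$

*(b) With no restriction on the strength,*

$$
\liminf_{N\to\infty}N\delta^*(N,\infty)\ge4\sqrt{\zeta(3)}\,\beta^2/A^2 . \tag{14}
$$

Part (a) is proved in Appendix C. It shows that the $N^{-1/2}$ law cannot be improved by any wiring of bounded strength.

Part (b) is the classical change-point bound [9] applied to Eq. (2); see Appendix D. Its constant comes from the following known result. Let $W$ be a two-sided standard Brownian motion, and set

$$
Z(u)=e^{W(u)-|u|/2},\qquad u^*=\frac{\int_{-\infty}^{\infty}uZ(u)\,du}{\int_{-\infty}^{\infty}Z(u)\,du}. \tag{15}
$$

Rubin and Song [10] proved that $\langle u^{*2}\rangle=16\zeta(3)$.

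### B. An optimal chain of sub-clusters

Given $\nu>1$, choose an integer $K\ge4$ with $3/K<\nu-1$. In this subsection and in Appendix E, put

$$
\epsilon=1/K,\qquad \Gamma=N^\epsilon,\qquad L=N\Gamma^2,\qquad Q=Q_0\ln N,
$$

where $Q_0$ is a sufficiently large constant. The network consists of sub-clusters $m=0,\dots,K$ and two timing neurons. The sub-cluster sizes are $n_m=\lceil N/\Gamma\rceil$ for $m\ge1$ and $n_0=N-2-Kn_1\sim N$.

**Amplifying sub-clusters.** Each neuron $i$ of sub-cluster $m$ starts at $(\theta,y_\theta)$, where $y_\theta=(b\theta+e_0)/d$. Its total current from synapses, bias and input is

$$
-F(\theta)+cy_\theta-L\big[G(x_i)-\tfrac12\big]+j_m, \tag{16}
$$

where

$$
j_0=I,\qquad j_m=\Gamma V_{m-1}\quad(m\ge1),\qquad V_m=\frac L{n_m}\sum_{i\in m}\big[G(x_i)-\tfrac12\big]. \tag{17}
$$

**Timing neurons.** Put $\kappa=n_0A^2/\beta^2$. The timing neurons have potentials $x^{(p)}$, $p=0,1$. They start at $(\theta-\alpha\ln\Gamma,\,0)$ and receive the currents

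$$
-\alpha\kappa\Big[\frac{V_K}{NA}-\frac12+\frac pQ+\Gamma G(x^{(p)})\Big]. \tag{18}
$$

The readout is $R=x^{(0)}-x^{(1)}-\alpha$. This network has the form (2), and its strength is $O(N^{1+3\epsilon})=o(N^\nu)$.

**Theorem 3.** *For this network, $\kappa(T-\tau)-Q$ converges in law to $u^*$, with convergence of second moments, uniformly in $\tau$. The same holds for the crossing of $\theta$ by one additional output neuron with suitable polynomial weights.*

The proof is in Appendix E. The sub-clusters amplify the pooled current by $\Gamma^K=N$ and add negligible noise. The exponential tail of $G$ makes each timing neuron compute the logarithm of a Shiryaev-Roberts statistic [12]. Because their biases differ slightly, the difference of their potentials measures the posterior mean of the time elapsed since the onset.

### C. Optimal precision

We can now prove Eq. (1). Theorem 2 gives both lower bounds, and Theorem 3 gives the upper bound for $\nu>1$.

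For $0<\nu<1$, apply Theorem 1 with $J-L$ in place of $J$, so that Eq. (6) holds for large $N$. This yields

$$
\limsup_{N\to\infty}\sqrt{NJ}\,\delta^*(N,J)\le\frac{\beta}{A(1-r)}\sqrt{\frac q{2g^3}}
$$

for every fixed $L$ and $r$. Appendix A shows that $q/(2g^3)\to2\alpha$ as $L\to\infty$. Letting also $r\to0$ completes the proof. ∎

## IV. CONCLUSION AND DISCUSSION

For any fixed noise intensity we have shown the following.

(i) Under strong global inhibition, two DMF equations describe the synaptic current up to the firing. The firing time is asymptotically Gaussian, with the width (12).

(ii) For $0<\nu<1$, no wiring improves on the order $(NJ)^{-1/2}$, and the optimal constant is $(\beta/A)\sqrt{2\alpha}$.

(iii) For $\nu>1$, the error saturates at $4\sqrt{\zeta(3)}\,\beta^2/(A^2N)$. A network of noisy FN neurons is then asymptotically as precise as an ideal observer of all its input currents.

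Neither optimal constant depends on the cubic nonlinearity or on the recovery variable.

The attainment results are asymptotic in $N$ and require tuned biases and synapses without delay. Delays are known to limit the usable feedback [8]. The optimal constants use self-couplings, whereas Theorem 1 does not need them. The optional output neurons of Theorems 1(c) and 3 may exceed the strength $J$ and are not used in proving Eq. (1). Equations (11) concern the synaptic current, so they do not replace the description of the mean potential during a whole spike in Ref. [2].

At $\nu=1$, monotonicity in $J$ gives $\delta^*=N^{-1+o(1)}$. The form of the crossover remains open.

## APPENDIX A: PRELIMINARY ESTIMATES

The letters $C$ and $c_0$ denote positive constants independent of $N$, $J$ and $\tau$. "With overwhelming probability" (w.o.p.) means that the failure probability decays faster than every power of $N$, uniformly in $\tau$. Since $T\le t_3$, such failures do not affect the asymptotics of its moments.

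**Noise.** Let $B$ be a continuous martingale with $B(0)=0$ and $d[B]\le C\,dt$. The exponential martingale inequality and a union bound over a grid of mesh $N^{-2}$ give, w.o.p.,

$$
|B(t)-B(s)|\le(|t-s|+N^{-2})^{1/2}\ln N\qquad(s,t\le t_3). \tag{A1}
$$

Suppose that $c_0\lambda\le\omega(t)\le C\lambda$ with $1\le\lambda\le N^2$. Integration by parts, which defines the following integral pathwise, gives

$$
\begin{aligned}
\int_0^te^{-\int_s^t\omega}\,dB(s)&=e^{-\int_0^t\omega}B(t)+\int_0^t\omega(s)e^{-\int_s^t\omega}\,[B(t)-B(s)]\,ds\\
&=O(\lambda^{-1/2}\ln N).
\end{aligned} \tag{A2}
$$

**Moments.** For a neuron with total current $j$, the drift of $\Psi=x^2/2+cy^2/(2b)$ is

$$
xF(x)+xj+\beta^2/2+(c/b)(e_0y-d\,y^2). \tag{A3}
$$

For bounded $j$ this is at most $C-c_0\Psi$, and the analogous bound holds for every integer power of $\Psi$. Hence solutions are global, and a stationary law $\pi$ exists and has all moments. Starting from $\pi$, $\sup_{t\le t_3}\Psi$ also has all moments, by the Burkholder inequality.

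Now replace $x^2$ by $(x-\theta)^2$ in $\Psi$ and take $j=-L(G-\frac12)$. The drift is at most $C-L(x-\theta)(G-\frac12)$, with $C$ independent of $L$. Its stationary mean vanishes, so

$$
\pi\big((x-\theta)(G-\tfrac12)\big)\le C/L .
$$

Thus $x\to\theta$ in probability as $L\to\infty$, which gives $g\to1/(4\alpha)$ and $q\to1/(4\alpha)^2$.

**Lemma A (output neuron).** *Fix $P\ge2$. Let a neuron start at $(0,0)$ and receive the current $\Omega\,\Phi(t)$, where $\Omega=N^{2P+4}$ and $|\Phi|\le2$. Then w.o.p. the following holds for all $t\in[N^{-2},t_3]$: if $\pm\Phi\ge N^{-P}$ throughout $[t-N^{-2},t]$, then $\pm[x(t)-\theta]>0$.*

*Proof.* Let $x_{\max}=\sup|x|$, so that $|y|\le C(1+x_{\max})$. The differentiable function $x-\beta B$ decreases in modulus wherever $|x|>C(\Omega+x_{\max})^{1/3}$. With Eq. (A1) this gives $|x|+|y|\le C\Omega^{1/3}$.

Take the upper sign. Since $F$ is bounded below on $(-\infty,\theta+1]$, the drift during the window is at least $\Omega N^{-P}/2$ whenever $x\le\theta+1$. Noise increments within the window are smaller than $1$. So if $x\ge\theta+1$ at some time in the window, it ends above $\theta$. Otherwise

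$$
x(t)\ge-C\Omega^{1/3}+\Omega N^{-P-2}/2-1>\theta .
$$

The lower sign is symmetric. ∎

## APPENDIX B: DERIVATION OF THEOREM 1

We compare the ensemble with independent neurons driven by the same noises, as in Ref. [13]. The usual estimate loses a factor $e^{CJ}$. We avoid this loss by estimating the time integral of the current.

**1. Stability of one neuron.** Let two $F_L$-neurons have the same initial state and noise, and currents $j$ and $\bar j$. Put $\Xi(t)=\int_0^t(j-\bar j)$ and $\bar m=1+\sup(|\bar x|+|\bar y|)$. While $|\Xi|\le1$, the function $\xi=x-\bar x-\Xi$ satisfies

$$
d|\xi|/dt\le C|\xi|+C\bar m^2|\Xi|+c|y-\bar y|,
$$

because $F_L'$ is bounded above. Gronwall's inequality gives $|x-\bar x|+|y-\bar y|\le C\bar m^2\sup_{s\le t}|\Xi|$. Each of $f=G,G',G'^2,H$ has $|\partial_xf|\le C(1+|y|)$ and $|\partial_yf|\le C$. Hence

$$
|f(x,y)-f(\bar x,\bar y)|\le C\bar m^3\sup_{s\le t}|\Xi(s)|. \tag{B1}
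$$

**2. Mean response.** Let $(\bar x,\bar y)$ start from $\pi$ and receive $I-\bar v$, where $\bar v=J[\langle G(\bar x)\rangle-u_0]$. Picard iteration solves this equation uniquely, again because $F_L'$ is bounded above. The solution $\bar v$ vanishes before $\tau$ and depends only on $t-\tau$.

While $t\le t_*$ and $|\bar v|\le A$, the integrated current is $O(1/J)$. Comparison with a stationary neuron through Eq. (B1) gives $\langle f(\bar x,\bar y)\rangle=\pi(f)+O(1/J)$. Itô's formula then yields

$$
\bar v'=\gamma(A-\bar v)+O(1)\qquad(\tau<t\le t_*). \tag{B2}
$$

Thus $\bar v=\mu+O(1/J)$, the bound $|\bar v|<A$ persists, and $\bar v'\ge c_0\gamma$ on this interval. Define $t^\circ=\tau+\ell$ by $\bar v(t^\circ)=rA$. Then $\ell=\ell_0/\gamma+O(J^{-2})$.

**3. Fluctuations.** Set

$$
\sigma=\sqrt{J/N},\qquad \eta=N^{-1/2+\epsilon_0/4}+J/N\le2\sigma N^{-\epsilon_0/4}.
$$

Give each neuron a copy of $(\bar x,\bar y)$ with the same initial state and noise as that neuron. The copies are independent. The increments of $f(\bar x,\bar y)$ are $O(|t-s|^{1/2})$ in every $L^p$. By the Marcinkiewicz-Zygmund inequality and Kolmogorov's criterion, w.o.p. the average of $f$ over the copies stays within $\eta$ of its mean on $[0,t_*]$. The average of $\bar m^3$ is w.o.p. at most $C$. We work on these events and on the event (A1) for $\sqrt N M$.

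Let $z=v-\bar v$ and $D(t)=\sup_{s\le t}|\int_0^sz|$. Stop at $t_*$ or when $D=\sigma$, whichever comes first. By Eq. (B1),

$$
\Big|\frac1N\sum_if(x_i,y_i)-\langle f(\bar x,\bar y)\rangle\Big|\le C(\eta+D). \tag{B3}
$$

Subtracting the equation for $\bar v$ from Eq. (10) gives

$$
dz=-\gamma z\,dt+JE\,dt+J\,dM,\qquad |E|\le C(\eta+D)(1+|z|)+C|z|/J, \tag{B4}
$$

with $|z(0)|\le J\eta$. Therefore

$$
z(t)=z(0)e^{-\gamma t}+\chi(t)+J\int_0^te^{-\gamma(t-s)}E\,ds,\qquad
\chi(t)=J\int_0^te^{-\gamma(t-s)}dM . \tag{B5}
$$

Equation (A2) gives $|\chi|\le C\sigma\ln N$. For large $N$, the coefficient of $|z|$ in the bound on $E$ is below $g/2$. Gronwall's inequality then gives

$$
|z(t)|\le J\eta\,e^{-\gamma t/2}+C\sigma\ln N .
$$

In particular $|z|/J\le C\eta$ and $\int|z|\le1$.

Next integrate Eq. (B4) directly:

$$
g\int_0^tz=\frac{z(0)-z(t)}J+M(t)+\int_0^tE .
$$

This implies $D(t)\le C\eta+C\int_0^t(1+|z|)D$, so $D\le C\eta<\sigma$. The process is therefore not stopped before $t_*$. Returning to Eq. (B5), we obtain

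$$
v=\bar v+\chi+O(\eta)\qquad\text{on }[t_0/2,\,t_*]. \tag{B6}
$$

For fixed $t$ in this interval, $\chi(t)/\sigma$ is the terminal value of a continuous martingale. Its quadratic variation is bounded by a constant, and by Eq. (B3) it tends in probability to $\beta^2q/(2g)$. Hence $\chi(t)/\sigma$ converges to the centered normal law with that variance, and its second moment converges too. This proves (a).

**4. First passage.** Let $\Delta=C_1\sigma\ln N/\gamma$ with $C_1$ large. Equations (B2) and (B6) give $v\le rA-\sigma$ on $[t_0/2,\,t^\circ-\Delta]$.

For $|t-t^\circ|\le\Delta$, the relation $d\chi=-\gamma\chi\,dt+J\,dM$ and Eq. (A1) give $\chi(t)-\chi(t^\circ)=O(\sigma^{3/2}\ln^2N)$. On the same interval, Eq. (B2) shows that $\bar v$ is linear with slope $\gamma A(1-r)$, up to $O(\gamma^2\Delta^2+\Delta)$. Thus

$$
v(t)-rA=\gamma A(1-r)(t-t^\circ)+\chi(t^\circ)+O(\sigma N^{-c_0}), \tag{B7}
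$$

and consequently

$$
T-t^\circ=-\frac{\chi(t^\circ)}{\gamma A(1-r)}+O\Big(\frac{N^{-c_0}}{\sqrt{NJ}}\Big).
$$

Since $\delta^2$ lies between the variance of $T$ and $\sup_\tau\langle(T-t^\circ)^2\rangle$, this proves (b).

For (c), use Lemma A with $\Phi=(v-rA)/J$ and $P=2$. By Eq. (B7) and the bound before $t^\circ-\Delta$, the output neuron first reaches $\theta$ after $t_0$ at time $T+o((NJ)^{-1/2})$. ∎

## APPENDIX C: DERIVATION OF EQ. (13)

The method combines coupling by a change of measure [14] with an entropy bound on the response [15]. The additional point is that a *nonnegative* shift of the potentials can compensate for a delayed input.

**1. Moments.** Every total current is at most $2J+A$ in modulus. Expression (A3) is then at most $CJ^{4/3}$, so $\langle y_i^2\rangle\le CJ^{4/3}$ on $[0,t_3]$. The drift of $x_i^4$ is at most $-kx_i^6+C(J^2+y_i^2)$. Since $x^6\ge J^{2/3}x^4-J^2$, it follows that

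$$
\langle x_i^4\rangle\le CJ^{4/3}. \tag{C1}
$$

**2. Shifted paths.** Let $\lambda=J/(4\alpha)$ and let $\Delta>0$ be small. Define

$$
\varphi(t)=
\begin{cases}
A\Delta\,\sinh(\lambda t)/\sinh(\lambda\tau), & t\le\tau,\\
A(\tau+\Delta-t), & \tau\le t\le\tau+\Delta,\\
0, & t\ge\tau+\Delta,
\end{cases}
$$

and let $\psi'=b\varphi-d\,\psi$ with $\psi(0)=0$.

Take the solution with onset $\tau$, and set $\tilde x_i=x_i+s_i\varphi$ and $\tilde y_i=y_i+s_i\psi$. On $(\tau,\tau+\Delta)$, the derivative $\varphi'=-A$ cancels the input. Hence $(\tilde x,\tilde y)$ solves Eqs. (2) and (3) with onset $\tau+\Delta$ and additional adapted currents $u_i$. Since $G'\le1/(4\alpha)$,

$$
|u_i|\le\varphi'\,\mathbf 1_{t<\tau}+\lambda\varphi+C(1+x_i^2)\varphi+c\psi .
$$

Direct integration gives

$$
\int_0^\tau(\varphi'+\lambda\varphi)^2dt=\frac{2\lambda A^2\Delta^2}{1-e^{-2\lambda\tau}},\qquad
\int_0^\tau\varphi^2dt\le\frac{A^2\Delta^2}{2\lambda},\qquad
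\psi\le bA\Delta\Big(\frac1\lambda+\Delta\Big).
$$

The interval $(\tau,\tau+\Delta)$ contributes $O(\Delta^3)$ to $\int\langle u_i^2\rangle dt$. Minkowski's inequality and Eq. (C1) therefore give, for fixed $N,J$ and uniformly in $\tau$,

$$
\frac1{2\beta^2}\sum_i\int_0^{t_3}\langle u_i^2\rangle dt\le\frac{\mathcal I\Delta^2}2+o(\Delta^2),\qquad
\sqrt{\mathcal I}=\frac A\beta\sqrt{2\lambda N}\,(1+CJ^{-1/3}). \tag{C2}
$$

A Brownian motion with adapted drift $u/\beta$ has relative entropy at most $\int\langle|u|^2\rangle dt/(2\beta^2)$ with respect to Wiener measure [16]. The solution map cannot increase relative entropy. So Eq. (C2) bounds the entropy $\mathcal H$ of the law of $\tilde x$ relative to the law with onset $\tau+\Delta$.

**3. Response of the mean.** Let $m(\tau)=\langle T\rangle_\tau$. Since $\varphi\ge0$, monotonicity of the readout gives $T(\tilde x)\le T(x)$. For $s>0$, the Gibbs variational inequality yields

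$$
m(\tau+\Delta)-m(\tau)\le\frac1s\Big[\mathcal H+\ln\big\langle e^{-s[T-m(\tau+\Delta)]}\big\rangle_{\tau+\Delta}\Big]
\le\frac{\mathcal H}s+\frac s2e^{st_3}\delta^2 .
$$

Take $s=p\Delta$, sum over a partition of $[t_1,t_2]$, let $\Delta\to0$, and minimize over $p>0$. The result is

$$
m(t_2)-m(t_1)\le(t_2-t_1)\,\delta\sqrt{\mathcal I}.
$$

By Eq. (5), the left side is at least $t_2-t_1-2\delta$. This is Eq. (13). ∎

## APPENDIX D: DERIVATION OF EQ. (14)

The estimator $T-\ell$ of $\tau$ is a function of the initial state and of the paths $s_i\int_0^tI+\beta B_i(t)$. Supplying further independent stimulated paths cannot increase the Bayes risk, so we may assume that there are $N$ of them.

Let $Y$ be their average and let $\kappa=NA^2/\beta^2$. By Girsanov's formula, the posterior density of the onset under the uniform prior on $[t_1,t_2]$ is proportional to $e^{-\Lambda(t)}$, where

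$$
\Lambda(t)=\frac\kappa AY(t)-\frac{\kappa t}2 . \tag{D1}
$$

If the true onset is $\tau$, then $e^{\Lambda(\tau)-\Lambda(\tau+u/\kappa)}$ has the law of $Z(u)$. Thus $\kappa$ times the error of the posterior mean has the law of $u^*$ with both integrals restricted to $[\kappa(t_1-\tau),\kappa(t_2-\tau)]$. For interior $\tau$ this variable tends almost surely to $u^*$.

The worst-case risk is at least the Bayes risk. Fatou's lemma therefore gives $\liminf\kappa^2\delta^{*2}\ge16\zeta(3)$. ∎

## APPENDIX E: DERIVATION OF THEOREM 3

We work on the event that Eq. (A1) holds for every $B_i$ and for each $\bar B_m=n_m^{-1/2}\sum_{i\in m}B_i$.

**1. Bounds on the sub-clusters.** Let $X_m$ be the mean potential of sub-cluster $m$, and set

$$
a_m=\Gamma^{m+1}\ln N,\qquad b_m=a_m/L+L^{-1/2}\ln N\le2N^{-\epsilon}\ln N .
$$

We show by induction on $m$ that, on $[0,t_3]$,

$$
|x_i-\theta|\le Cb_m\quad(i\in m),\qquad |X_m-\theta|\le Ca_m/L,\qquad |V_m|\le Ca_m . \tag{E1}
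$$

The induction hypothesis, or $j_0=I$, gives $|j_m|\le Ca_m$. While $|x_i-\theta|\le1$, we may write $L[G(x_i)-\frac12]=\omega(t)(x_i-\theta)$ with $c_0L\le\omega\le CL$. The remaining drift is $O(a_m)$. Variation of constants and Eq. (A2) give the first bound, so $|x_i-\theta|$ never reaches $1$.

Next use $G(x)-\frac12=(x-\theta)/(4\alpha)+O(|x-\theta|^3)$ and $Lb_m^3\le Ca_m$. These give

$$
V_m=\frac{L(X_m-\theta)}{4\alpha}+O(a_m),\qquad
dX_m=\Big[-\frac{L(X_m-\theta)}{4\alpha}+O(a_m)\Big]dt+\frac{\beta\,d\bar B_m}{\sqrt{n_m}} .
$$

Since $\sqrt{L/n_m}\le C\Gamma^{m+1}$, Eq. (A2) gives the other two bounds.

**2. Transmission of the pooled current.** By Eqs. (3) and (E1), $F(x_i)-F(\theta)$ and $y_i-y_\theta$ are $O(b_m)$. Averaging Eq. (2) over the sub-cluster and integrating, we find

$$
\int_0^tV_m=\int_0^tj_m+\frac{\beta\bar B_m(t)}{\sqrt{n_m}}-[X_m(t)-\theta]+\int_0^tO(b_m)\,ds .
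$$

Divide by $\Gamma^m$ and sum over $m$. The sum telescopes to

$$
\frac1N\int_0^tV_K=Y(t)+E(t),\qquad Y(t)=\int_0^tI+\frac{\beta\bar B_0(t)}{\sqrt{n_0}} .
$$

We have $\Gamma^{-m}a_m/L=N^{-1-\epsilon}\ln N$, and $n_m\Gamma^{2m}\ge N^{1+\epsilon}$ for $m\ge1$. Hence

$$
\kappa|E(t)-E(s)|\le CN^{-\epsilon/2}(1+\kappa|t-s|)\ln N . \tag{E2}
$$

**3. The timing neurons.** Use the time $u=\kappa(t-\tau)\in[-\kappa\tau,2Q]$. Define $\Lambda$ by Eq. (D1) with the present $Y$ and $\kappa$. Then $e^{\Lambda(\tau)-\Lambda(t)}=Z(u)$ for a two-sided Brownian motion $W$.

Put $S_p=(\theta-x^{(p)})/\alpha-\ln\Gamma$, which starts at $0$. Then $\Gamma G(x^{(p)})=1/(e^{S_p}+\Gamma^{-1})$, and this differs from $e^{-S_p}$ by at most $e^{-2S_p}/\Gamma$. As long as $-(\epsilon/4)\ln N\le S_p\le4Q$, the intrinsic drift $F-cy$ is $O(Q^3)$. In this range, Eqs. (18), (A1) and (E2) give

$$
dS_p=-d\ln Z+\Big(\frac pQ+e^{-S_p}\Big)du+dE_p,\qquad
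|E_p(u)-E_p(u')|\le N^{-\epsilon/3}(1+|u-u'|).
$$

This equation is linear in $e^{S_p}$, and its pathwise solution is

$$
e^{S_p(u)}=\int_{-\kappa\tau}^u\frac{Z(u')}{Z(u)}\exp\Big[\frac{p(u-u')}Q+E_p(u)-E_p(u')\Big]\,\mathfrak m(du'), \tag{E3}
$$

where $\mathfrak m$ is Lebesgue measure plus a unit mass at $-\kappa\tau$.

For a suitable constant $C_0$, with probability at least $1-N^{-3}$, all $u,u'$ in the range satisfy

$$
|W(u)-W(u')|\le C_0\sqrt{(1+|u-u'|)\ln N}\le\frac{|u-u'|}8+\frac Q{100}. \tag{E4}
$$

The second inequality holds for $Q_0$ large. The exceptional event contributes $O(1/N)$ to the second moment of $\kappa(T-\tau)-Q$.

Restricting Eq. (E3) to $u'\ge u-1$ gives $S_p\ge-C\sqrt{\ln N}$. The inequality $|u|-|u'|\le4Q-(u-u')$ and Eq. (E4) give $S_p\le3Q$. So $S_p$ never leaves the assumed range.

**4. The crossing.** Let $u_-=\min(u,0)$. Relative to its value at $u'=u_-$, the integrand of Eq. (E3) is at most $e^{Q/50-|u'-u_-|/4}$ everywhere, and at least $e^{-C\sqrt{\ln N}}$ on $[u_--1,u_-]$. For $Q_0\ge30$, the region $|u'-u_-|>Q/4$ therefore has relative weight at most $1/N$.

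If $u\le Q/2$, the remaining $u'$ satisfy $u-u'\le3Q/4$. Then $S_1-S_0\le\frac34+o(1)$, and the readout $R=\alpha(S_1-S_0-1)$ is negative.

If $Q/2\le u\le2Q$, the ratio of the two integrals (E3) gives

$$
S_1-S_0=\frac{u-\hat u}Q+O(N^{-\epsilon/4}),\qquad
\hat u=-Q\ln\frac{\int_{-Q/4}^{Q/4}e^{-u'/Q}Z(u')\,du'}{\int_{-Q/4}^{Q/4}Z(u')\,du'} . \tag{E5}
$$

Since $|\hat u|\le Q/4$, it follows that

$$
\kappa(T-\tau)=Q+\hat u+O(N^{-\epsilon/5}).
$$

**5. The limit.** Expanding the exponential in Eq. (E5) shows that, for fixed $W$, $\hat u\to u^*$ almost surely as $Q\to\infty$. It also shows that $|\hat u|\le C\bar u$, where $\bar u=\int|u|Z/\int Z$.

For $z\ge1$, we have $\bar u\le z+C$ whenever $\int_0^1Z\ge e^{-z/8}$ and $W(u)\le|u|/4$ for all $|u|>z$. These conditions fail with probability at most $Ce^{-c_0z}$. So $\bar u$ is square integrable, and dominated convergence gives $\langle\hat u^2\rangle\to16\zeta(3)$.

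For the output neuron, take

$$
\Phi=e^{-1}G(x^{(0)})-G(x^{(1)})=\Gamma^{-1}e^{-S_1}\big[e^{S_1-S_0-1}-1+O(N^{-\epsilon/2})\big].
$$

When $|u-Q-\hat u|\ge N^{-\epsilon/5}$, this has the sign of $u-Q-\hat u$ and modulus at least $N^{-3Q_0-1}$. Lemma A with $P=3Q_0+1$ shows that the output neuron fires at $T+o(1/N)$. ∎
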